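# Loci of integrability for oscillatory and Mellin classes in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cluckers, Comte and Servi proved that their classes $\mathcal C^{\mathbb C,\mathcal F}$ and $\mathcal C^{\mathcal M,\mathcal F}$ are stable under parametric integration. They described the set of parameters where the integral converges when there is one integration variable. We describe this set for any number of variables and for every $L^p$, $0<p\le\infty$. The proof also applies to $\mathcal C^{\exp}$, where it establishes the correspondence between loci of integrability and zero loci, which was open. We also show that integrability is decided by finitely many subanalytic arcs, that finite $L^p$-norms have subanalytic bounds, and that Fourier transforms decay at a uniform power rate.

## 1. Introduction

### The classes

"Subanalytic" means globally subanalytic. For a subanalytic set $X$, consider three $\mathbb C$-algebras.

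- $\mathcal C(X)$ is generated by the positive subanalytic functions $g$ and their logarithms.
- $\mathcal C^{\mathbb C}(X)$ has the additional generators $g^\eta$, with $\eta\in\mathbb C$.
- $\mathcal C^{\mathcal M}(X)$ consists of functions of $x$ and a complex variable $s$. It has the further generators $g^s$ and $F(s,\psi(x))$, where $\psi:X\to[-1,1]^N$ is subanalytic and $F$ is *strongly convergent*.

Strong convergence means the following. The power series $F(s,\cdot)$ has coefficients meromorphic on $\mathbb C$, and converges near $[-\frac32,\frac32]^N$ for $s$ outside a closed discrete set $P$. For each $s_0$ there is $m\in\mathbb N$, equal to $0$ if $s_0\notin P$, such that $(s-s_0)^mF$ is holomorphic near $\{s_0\}\times[-\frac32,\frac32]^N$.

Fix an open vertical strip $\Sigma\subset\mathbb C$ of bounded width. Take the absolutely convergent integrals
$$\int_{\mathbb R}g(s,x,t)\,\mathrm e^{\mathrm it}\,dt$$
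with $g$ in one of these three algebras on $X\times\mathbb R$. They form, respectively, the classes
$$\mathcal C^{\exp}(X)\subset\mathcal C^{\mathbb C,\mathcal F}(X)\subset\mathcal C^{\mathcal M,\mathcal F}_\Sigma(X)$$
of [CCMRS] and [CCS]. For this description of $\mathcal C^{\exp}$, see [ACRS, §2].

Throughout, **$\mathcal D$ is any one of these three classes**. We call the first two *$s$-free*; for them, all references to $s$ are to be ignored. For the third, "for generic $s$" means for all $s\in\Sigma$ outside a closed discrete subset of $\mathbb C$ that is independent of the real variables. Convergence and identities in that class are understood for generic $s$.

An *exponent* is a rational number for the first class, a complex number for the second, and a function $qs+\eta$ with $q\in\mathbb Q$, $\eta\in\mathbb C$ for the third.

### Previous results

The main theorems of [CCMRS] and [CCS] say that for $f\in\mathcal D(X\times\mathbb R^n)$, the integral $\int f\,dy$ agrees with a function of $\mathcal D(X)$ on the locus where $f(s,x,\cdot)\in L^1$. Both papers describe this locus only for $n=1$. It is then a zero set. In the Mellin class it is a common zero set on each piece of a finite partition of $\Sigma$ into strips and lines [CCS, Theorem 6.5]. These descriptions cannot be iterated by Tonelli's theorem, because $\mathcal D$ is not stable under $f\mapsto|f|$.

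For arbitrary $n$, loci of integrability are known to be zero loci for the $p$-adic class $\mathcal C^{\exp}$ [CGH]. The same is known for the real non-oscillatory class $\mathcal C$, for all $L^p$ [CM2]. Cluckers' survey of October 2026 records that the statement for the real class $\mathcal C^{\exp}$ is still open except in low dimensions [C, §3.1, before Theorem 3.6].

There are also quantitative results for the smaller classes. Buggenhout, Stout and Vandebrouck give two-sided estimates for parametric suprema in $\mathcal C^{\mathbb C}$ [BSV]. Cluckers and Miller prove power decay of oscillatory integrals with amplitude in $\mathcal C$ [CM3].

### New results

**Theorem 1.** *Let $f\in\mathcal D(X\times\mathbb R^n)$ and $p_0>0$. There are finitely many functions $g_\nu\in\mathcal D(X)$, exponents $\alpha_\nu$, numbers $\beta_\nu\in\mathbb N$ and $\kappa_\nu\in\mathbb Z$, and a closed discrete set $P\subset\mathbb C$, such that the following hold for all $s\in\Sigma\setminus P$, $x\in X$ and $p\in[p_0,\infty]$.*

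**(a)** *For $p<\infty$, we have $f(s,x,\cdot)\in L^p(\mathbb R^n)$ if and only if*
$$g_\nu(s,x)=0\quad\text{for every }\nu\text{ with }\ \Re\alpha_\nu(s)+\kappa_\nu/p\le0 .$$

**(b)** *We have $f(s,x,\cdot)\in L^\infty(\mathbb R^n)$ if and only if $g_\nu(s,x)=0$ for every $\nu$ such that either $\Re\alpha_\nu(s)<0$, or $\Re\alpha_\nu(s)=0$ and $\beta_\nu>0$.*

**(c)** *There are finitely many subanalytic maps $\gamma_\mu:X_\mu\times(0,1)\to\mathbb R^n$, with $X_\mu\subset X$, and integers $\kappa'_\mu$, all independent of $(s,x,p)$, such that $f(s,x,\cdot)\in L^p(\mathbb R^n)$ if and only if*
$$f(s,x,\gamma_\mu(x,\cdot))\in L^p\big((0,1),\,t^{\kappa'_\mu-1}dt\big)\quad\text{whenever }x\in X_\mu .$$

**(d)** *For fixed $s$ and $p$, there is a subanalytic $M:X\to(0,\infty)$ such that $\|f(s,x,\cdot)\|_p\le M(x)$ whenever this norm is finite.*

*Statements* (b) *and* (d) *also hold, with other data, for the supremum in place of the essential supremum.*

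For fixed $p$, the inequalities in (a) cut $\Sigma$ into finitely many strips and lines. So (a) extends the description in [CCS, Theorem 6.5] from $n=p=1$ to all $n$ and $p$. In particular, it identifies the domain on which the integration formula of the main theorem of [CCS] holds.

The case $\mathcal D=\mathcal C^{\exp}$, $p=1$ of the next statement answers the problem in [C].

**Corollary 2.** *Let $\mathcal D$ be $s$-free, $n\ge1$ and $0<p\le\infty$. The zero sets of functions in $\mathcal D(X)$ are exactly the sets*
$$\{x\in X: f(x,\cdot)\in L^p(\mathbb R^n)\},\qquad f\in\mathcal D(X\times\mathbb R^n).$$
*The same holds with "is bounded" or "vanishes identically" in place of "$\in L^p$".*

**Corollary 3.** *Let $\mathcal D$ be $s$-free and $f\in\mathcal D(X\times\mathbb R^n)$. Each set $I_x=\{p\in(0,\infty):f(x,\cdot)\in L^p\}$ is an open interval. For each $p_0>0$, only finitely many sets $I_x\cap[p_0,\infty)$ occur. However, infinitely many $I_x$ can occur, already for $\mathcal C^{\exp}$ and $n=1$.*

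For $\mathcal C$, only finitely many $I_x$ occur [CM2]. Corollary 3 shows that this fails for the oscillatory classes, and that $p_0$ cannot be removed from Theorem 1(a).

Finally, we extend the main theorem of [CM3] to oscillatory amplitudes.

**Theorem 4.** *Let $\mathcal D$ be $s$-free and $f\in\mathcal D(X\times\mathbb R^n)$. Let $\phi:X\times\mathbb R^n\to\mathbb R^q$ be subanalytic, and suppose that the preimage of every affine hyperplane under every $\phi(x,\cdot)$ is null. There are $\epsilon>0$ and a subanalytic $M:X\to(0,\infty)$ such that*
$$\Big|\int_{\mathbb R^n}f(x,y)\,\mathrm e^{\mathrm i\xi\cdot\phi(x,y)}dy\Big|\le M(x)(1+|\xi|)^{-\epsilon}$$
*for all $\xi\in\mathbb R^q$ and all $x$ with $f(x,\cdot)\in L^1$.*

The proofs have two main steps. First, the transcendental integrals in $\mathcal D$ are sums of exponentials times powers, logarithms and functions that are smooth up to the boundary (§3). Second, on a cube, a bound for such a sum along each coordinate line implies the product bound on the whole cube, with no uniformity assumed (§6).

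## 2. Quoted results

**(F1) Stability** ([CCMRS, Theorem 2.12, Corollary 2.13], [CCS, Theorems 2.9, 2.21]). Each $\mathcal D(X)$ is a $\mathbb C$-algebra. It contains the algebra from which it was built, and all $\mathrm e^{\mathrm i\phi}$ with $\phi$ real subanalytic. For $f\in\mathcal D(X\times\mathbb R^n)$, some $H\in\mathcal D(X)$ equals $\int f\,dy$, for generic $s$, wherever the integral converges absolutely.

Directly from the definition, $\mathcal D$ is stable under composition with subanalytic maps and under extension by zero. The $s$-free classes are stable under conjugation. Also, $\mathcal C^{\exp}$ contains smooth compactly supported cutoffs equal to $1$ on a given compact subanalytic set and supported in a given neighbourhood of it ([CCS, Remark 7.9], [ACRS, §2]).

**(F2) Generators.** An *analytic factor* is a function $F(s,\psi)$ with $\psi$ bounded and subanalytic. In the $s$-free cases we require $F$ to be analytic near the closure of the range of $\psi$. In the Mellin case, $F$ and $\psi$ are as in the definition of $\mathcal C^{\mathcal M}$.

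After a finite subanalytic partition of $Y$, every $f\in\mathcal D(Y)$ is a finite sum of products of functions of the following kinds:

- $\mathrm e^{\mathrm i\phi}$, $g^\lambda$ and $\log g$, where $\phi$ and $g>0$ are subanalytic and $\lambda$ is an exponent;
- analytic factors;
- integrals
$$\Gamma=\int_{a}^{b}t^{\rho}(\log t)^\mu\,F\big(s,c,(a/t)^{1/d},(t/b)^{1/d}\big)\,\mathrm e^{\pm\mathrm it}\,dt. \tag{1}$$

In (1), the functions $1\le a<b$ and the bounded map $c$ are subanalytic on $Y$, $\rho$ is an exponent, $\mu\ge0$ and $d\ge1$ are integers, and the term involving $F$ is an analytic factor. We allow $b\equiv\infty$. In that case the last argument of $F$ is absent and $\Re\rho<-1$ on $\Sigma$.

For the Mellin class this is [CCS, Definition 3.2, Lemma 3.4]. For $\mathcal C^{\mathbb C,\mathcal F}$, freeze a generic $s$ in that statement.

For $\mathcal C^{\exp}$ the same argument gives rational exponents; we recall it. The transcendental generators in [CCMRS] are $\int h(y,t)(\log|t|)^\ell\mathrm e^{\mathrm it}dt$, with $h$ subanalytic and integrable in $t$. Prepare $h$ and $t$ with a common centre $\theta(y)$, by [LR]. Where $|t-\theta|<1$, the function $\mathrm e^{\mathrm i(t-\theta)}$ is subanalytic, so the integral lies in $\mathrm e^{\mathrm i\theta}\mathcal C$ by [CM1]. Where $|t-\theta|>1$, taking $|t-\theta|$ as the variable gives integrals (1).

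**(F3) Rectilinearization** ([CM2, Theorem 1.5 and the remark after it]). Consider finitely many subanalytic functions on a subanalytic set $D\subset X\times\mathbb R^n$. Then $D$ is a finite disjoint union of images of *charts*. A chart is a subanalytic analytic isomorphism $T:B\to T(B)$ preserving $x$, where
$$B=\{(x,v,u):x\in X_B,\ v\in V_x,\ u\in(0,1)^k\},$$
the set $V_x\subset(0,1)^l$ is open and nonempty, and $k+l\le n$.

The pullback of each given function has the form $u^rU$ with $r\in\mathbb Z^k$. If $k+l=n$, so does the Jacobian of $T$ in $(v,u)$. Here $U$ is subanalytic. For each $x$, the function $U(x,\cdot)$ extends analytically to a neighbourhood of $\overline{B_x}$, and it is either identically zero or nowhere zero on $\overline{B_x}$.

## 3. Smooth amplitudes

Call $\Phi\in\mathcal D(Y)$ a *smooth amplitude* if there is a bounded subanalytic $\psi:Y\to\mathbb R^N$ such that, for generic $s$, we have $\Phi(s,\cdot)=A_s\circ\psi$ with $A_s\in C^\infty(\mathbb R^N)$. Smooth amplitudes form an algebra. They are stable under extension by zero, since a characteristic function can be added to $\psi$.

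**Lemma 5.** *Let $Q$ be a bounded open box, and let $S(q,u)$ be smooth on $Q\times[1,\infty)$. Suppose that each $\partial_u^kS(q,\cdot)$ is integrable. Suppose also that for every multi-index $\omega$ there is $m_\omega\ge0$ with*
$$|\partial_q^\omega\partial_u^kS|\le C_{\omega,k}\,u^{m_\omega-k}\qquad\text{for all }k .$$
*Then*
$$A(q,\varepsilon)=\int_0^\infty S(q,1+\varepsilon\tau)\,\mathrm e^{\pm\mathrm i\tau}d\tau,\qquad(q,\varepsilon)\in Q\times(0,2),$$
*extends to a smooth function on the whole Euclidean space.*

*Proof.* Integrating by parts $K$ times gives
$$A=\sum_{k<K}(\pm\mathrm i)^{k+1}\varepsilon^k\partial_u^kS(q,1)+(\pm\mathrm i)^K\int_0^\infty\varepsilon^K(\partial_u^KS)(q,1+\varepsilon\tau)\,\mathrm e^{\pm\mathrm i\tau}d\tau .$$
Apply $\partial_q^\omega\partial_\varepsilon^j$, with $j\le K$, to the last integrand. Apart from the exponential, the result is a linear combination of
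$$\varepsilon^{K-j}(\varepsilon\tau)^l(\partial_q^\omega\partial_u^{K+l}S)(q,1+\varepsilon\tau),\qquad 0\le l\le j .$$
Since $\varepsilon/(1+\varepsilon\tau)\le2/(1+\tau)$, each of these is bounded by
$$C\Big(\frac{\varepsilon}{1+\varepsilon\tau}\Big)^{K-j}(1+\varepsilon\tau)^{m_\omega}\le C'(1+\tau)^{m_\omega+j-K}.$$
This is integrable for large $K$. So $A$ is smooth and each of its derivatives is bounded on the box $Q\times(0,2)$. Whitney's extension theorem finishes the proof. ∎

**Proposition 6.** *Every $f\in\mathcal D(Y)$ is a finite sum*
$$f=\sum_j\mathrm e^{\mathrm i\phi_j}\,\Phi_j\prod_\ell g_\ell^{\lambda_{j\ell}}(\log g_\ell)^{\mu_{j\ell}}, \tag{2}$$
*where $\phi_j$ and $g_\ell>0$ are subanalytic, the $\lambda_{j\ell}$ are exponents, $\mu_{j\ell}\in\mathbb N$, and the $\Phi_j$ are smooth amplitudes.*

*Proof.* Sums of the form (2) form an algebra and can be glued along subanalytic partitions. By (F2), it suffices to treat analytic factors and the integrals (1).

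We first arrange that $F\in\mathcal D(\mathbb R^N)$ and $F(s,\cdot)\in C_c^\infty(\mathbb R^N)$, without changing $F$ on the range of its arguments. To do so, multiply $F$ by a cutoff from $\mathcal C^{\exp}$.

- In the $s$-free cases, take the cutoff supported in a compact subanalytic neighbourhood on which $F$ is analytic, hence subanalytic.
- In the Mellin case, take it equal to $1$ on $[-1,1]^N$ and supported in $[-\frac43,\frac43]^N$. On this cube $F$ belongs to $\mathcal C^{\mathcal M}$. Indeed, finitely many cubes $z_0+\frac13[-1,1]^N$ with $z_0\in[-1,1]^N$ cover it, and each $F(s,z_0+z/3)$ is strongly convergent.

In particular, analytic factors are smooth amplitudes.

The integrand of (1) is now defined for all $t\ge a$. If $b<\infty$ it has compact support in $t$, and $\Gamma=\int_a^\infty-\int_b^\infty$. Put $w=(a/b)^{1/d}\in(0,1)$. For $r\in\{a,b\}$, the substitution $t=r+\tau$ gives
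$$\int_r^\infty=\mathrm e^{\pm\mathrm ir}r^\rho\sum_{j\le\mu}\binom\mu j(\log r)^{\mu-j}\int_0^\infty S_j(c,w,1+\tau/r)\,\mathrm e^{\pm\mathrm i\tau}d\tau, \tag{3}$$
where
$$S_j(c,w,u)=u^\rho(\log u)^j\cdot\begin{cases}F(s,c,u^{-1/d},wu^{1/d})&\text{if }r=a,\\ F(s,c,wu^{-1/d},u^{1/d})&\text{if }r=b.\end{cases}$$
If $b=\infty$, use only $r=a$ and omit $w$ and the last argument.

Fix a generic $s$ and take $q=(c,w)$ in Lemma 5. The integrability hypothesis follows from compact support if $b<\infty$, and from $\Re\rho<-1$ if $b=\infty$. Write $\xi,\zeta$ for the last two arguments of $F$. The operator $u\partial_u$ acts on $F$ as $d^{-1}(\zeta\partial_\zeta-\xi\partial_\xi)$, which preserves $C_c^\infty$. Each derivative in $q$ costs at most a factor $u^{1/d}$. So the estimates hold with $m_\omega=|\rho|+1+|\omega|$.

By Lemma 5, each integral on the right of (3) is a smooth function of the bounded subanalytic map $(c,w,1/r)$. It lies in $\mathcal D(Y)$ by (F1). Hence it is a smooth amplitude. ∎

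## 4. Taylor coefficients and identical vanishing

**Lemma 7.** *Let $G\in\mathcal D(W\times(0,1))$. Suppose that $G(s,z,\cdot)$ extends smoothly to $[0,1]$ for generic $s$ and all $z\in W$. Then each Taylor coefficient of $G$ at $t=0$ belongs to $\mathcal D(W)$.*

*Proof.* Suppress $s$ and $z$. Frullani's identity reads
$$G(0)\log2=\int_{1/2}^1G(t)\frac{dt}t-\int_0^1\big(G(t)-G(t/2)\big)\frac{dt}t .$$
Both integrals converge absolutely, so $G(0)\in\mathcal D(W)$ by (F1). Now repeat with $(G(t)-G(0))/t$. ∎

The dimension count in the next proof is the one used by Sontag [So].

**Lemma 8.** *Let $W\subset X\times\mathbb R^q$ be subanalytic and $g\in\mathcal D(W)$. There are finitely many subanalytic sections $\sigma_\mu:X_\mu\to W$, with $X_\mu\subset X$, such that for generic $s$ and all $x$,*
$$g(s,x,\cdot)\equiv0\text{ on }W_x\iff g(s,\sigma_\mu(x))=0\text{ whenever }x\in X_\mu .$$

*Proof.* Decompose $W$ into analytic cells on which all subanalytic data in a presentation (F2) of $g$ are analytic.

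On each cell, $g$ is jointly real analytic in the real variables and in $s\in\Sigma\setminus P$, for some closed discrete $P$. Only the integrals (1) need comment. If $b<\infty$, substitute $t=a+(b-a)\tau$ with $\tau\in[0,1]$. If $b=\infty$, substitute $t=a+\tau$. For complex $(s,a,c)$ near a given point $(s_0,a_0,c_0)$, the number $(a/(a+\tau))^{1/d}$ is close to $(a_0/(a_0+\tau))^{1/d}$, uniformly in $\tau\ge0$. So the integrand is holomorphic in $(s,a,c)$ and uniformly $O((1+\tau)^{-1-\delta})$ for some $\delta>0$. Its integral is therefore holomorphic.

It suffices to treat one cell. Identify it, analytically and subanalytically over its projection $X'$, with $X'\times(0,1)^e$. If $e=0$, the cell is itself a section, so assume $e\ge1$. Let $\Omega$ be the manifold $(\Sigma\setminus P)\times X'$ and put $N=\dim\Omega+1$.

Let $\theta$ range over the countably many derivatives of $\Re g$ and $\Im g$ in $w\in(0,1)^e$, including those of order zero. Put
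$$H_\theta=\{(\omega,w):\theta(\omega,w)=0,\ \nabla_w\theta(\omega,w)\ne0\}.$$
Suppose $g(\omega,\cdot)\not\equiv0$ and $g(\omega,w)=0$. Then $(\omega,w)$ lies in some $H_\theta$: take a derivative of least order that is nonzero at $w$, and remove one differentiation.

For any $\theta_1,\dots,\theta_N$, the set
$$\{(\omega,w_1,\dots,w_N):(\omega,w_j)\in H_{\theta_j}\text{ for all }j\}$$
is a manifold of dimension $\dim\Omega+Ne-N<Ne$. Its projection to $(0,1)^{Ne}$ is null. Choose $(w_1,\dots,w_N)$ outside the union of these countably many projections. The constant sections $w_1,\dots,w_N$ have the required property. ∎

## 5. One variable

Call $A:(0,1)\to\mathbb C$ *expandable* if it is continuous, bounded near $1$, and has an asymptotic expansion
$$A\sim\sum c_{\alpha\beta}\,t^\alpha(\log t)^\beta\qquad(t\to0;\ \alpha\in\mathbb C,\ \beta\in\mathbb N).$$
This means that, for every $K$, only finitely many nonzero terms have $\Re\alpha\le K$, and $A$ differs from their sum by $O(t^K)$.

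For $a\in\mathbb R$, call $(\alpha,\beta)$ *$a$-bad* if $\Re\alpha<a$, or if $\Re\alpha=a$ and $\beta>0$. Equivalently, $t^\alpha(\log t)^\beta$ is not $O(t^a)$.

The next lemma is a variant of the non-compensation results of [CCMRS] and [CCRS, Proposition 3.4].

**Lemma 9.** *Let $h=\sum_j\mathrm e^{\mathrm i\phi_j}A_j$ be a finite sum, with $A_j$ expandable and $\phi_j$ real. Suppose that each difference $\phi_j-\phi_{j'}$, $j\ne j'$, has the form $t^{-m}U(t)$ with $m\ge1$, $U\in C^\infty[0,1]$ and $U(0)\ne0$. Say that $(\alpha,\beta)$ occurs if it has a nonzero coefficient in some $A_j$. Then:*

1. *$h=O(t^a)$ if and only if no $a$-bad pair occurs.*
2. *$h\to0$ as $t\to0$ if and only if $\Re\alpha>0$ for all pairs that occur.*
3. *For $0<p<\infty$, the integral $\int_0^1|h|^pt^{\kappa-1}dt$ is finite if and only if $\Re\alpha+\kappa/p>0$ for all pairs that occur.*

*Proof.* The "if" parts are clear. Suppose that some pair occurs. Let $r$ be the least value of $\Re\alpha$, and let $\ell$ be the largest $\beta$ among the pairs with $\Re\alpha=r$. With $t=\mathrm e^{-\tau}$,
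$$h=t^r(\log t)^\ell\big(q(\tau)+o(1)\big),\qquad q(\tau)=\sum_{j,\sigma}c_{j\sigma}\,\mathrm e^{\mathrm i(\phi_j(\mathrm e^{-\tau})-\sigma\tau)} .$$
The sum is finite, the $\sigma$ are real, and not all $c_{j\sigma}$ vanish.

Every cross term of $|q|^2$ has mean zero as $\tau\to\infty$. This is clear when $j=j'$ and $\sigma\ne\sigma'$. When $j\ne j'$, the phase $\Theta$ of the cross term satisfies $|\Theta'|\ge c\,\mathrm e^{m\tau}$ and $|\Theta''|\le C\mathrm e^{m\tau}$ for large $\tau$. An integration by parts then shows that $\int_1^T\mathrm e^{\mathrm i\Theta}d\tau$ is bounded. Therefore
$$\frac1T\int_1^T|q|^2d\tau\longrightarrow\sum|c_{j\sigma}|^2>0 .$$
Since $q$ is bounded, there is $\delta>0$ such that $|q|\ge2\delta$ on a set of infinite measure. So $|h|\ge\delta\,t^r|\log t|^\ell$ on a subset of $(0,1/\mathrm e)$ of infinite $dt/t$-measure. The three "only if" parts follow. ∎

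Applied to a single term, part 1 shows that expansions are unique.

## 6. From coordinate lines to the cube

Let $Z$ be any nonempty set with a map $z\mapsto x$ to $X$. A function on $Z$ is *moderate* if it is bounded in modulus by a subanalytic function of $x$. Let $\mathcal B^N$ be the algebra of functions $G(z,u)$ on $Z\times[0,1]^k$ that are $C^N$ in $u$ and for which $\|G(z,\cdot)\|_{C^N}$ is moderate.

Let $\mathcal A$ be the algebra of functions $A$ on $Z\times(0,1)^k$ with the following property. There is a finite set $\mathcal E\subset\mathbb C^k\times\mathbb N^k$ such that, for every $N$, one can write
$$A=\sum_{(\alpha,\beta)\in\mathcal E}u^\alpha(\log u)^\beta G_{\alpha\beta},\qquad G_{\alpha\beta}\in\mathcal B^N. \tag{4}$$
The $G_{\alpha\beta}$ may depend on $N$, but $\mathcal E$ may not.

An *$i$-line* is obtained by fixing $z$ and all $u_{i'}\in(0,1)$ with $i'\ne i$, and letting $t=u_i$ vary. By Taylor's formula, $A\in\mathcal A$ is expandable on each $i$-line. The coefficient $[A]^i_{\alpha\beta}$ of $u_i^\alpha(\log u_i)^\beta$ belongs to $\mathcal A$ and is independent of $u_i$. Say that $A$ is *flat in $u_i$* if all these coefficients vanish.

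For $b\in\mathbb R$, define the finite sum
$$\Pi_i^bA=\sum_{(\alpha,\beta)\ b\text{-bad}}u_i^\alpha(\log u_i)^\beta\,[A]^i_{\alpha\beta}.$$
On a presentation (4) with $N$ large, $\Pi_i^b$ replaces $G_{\alpha\beta}$ by its Taylor polynomial in $u_i$ of degree $<n_i$. Here $n_i$ is the least natural number such that $(\alpha_i+n_i,\beta_i)$ is not $b$-bad.

It follows that the $\Pi_i^b$ are commuting linear operators on $\mathcal A$. A function is flat in $u_i$ exactly when every $\Pi_i^b$ kills it, so all these operators preserve flatness.

For $I\subset\{1,\dots,k\}$, Taylor's formula with integral remainder gives
$$\prod_{i\in I}(1-\Pi_i^{b_i})A=\sum_{\mathcal E}u^\alpha(\log u)^\beta\Big(\prod_{i\in I}u_i^{n_i}\Big)G'_{\alpha\beta}. \tag{5}$$
Starting from a sufficiently smooth presentation, we may take $G'_{\alpha\beta}\in\mathcal B^N$ for any prescribed $N$.

A *pole of order $m\in\mathbb N^k\setminus\{0\}$* is a function $u^{-m}U$, where $U\in\bigcap_N\mathcal B^N$ is real and nowhere zero on $Z\times[0,1]^k$.

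**Lemma 10.** *Let $\theta$ be a pole of order $m$, and let $I=\{i:m_i>0\}$. If $A\in\mathcal A$ is flat in $u_i$ for all $i\in I$, then $\mathrm e^{\mathrm i\theta}A\in\mathcal A$.*

*Proof.* Fix $N$ and an integer $L>N(1+\max m_i)$. Consider $\mathrm e^{\mathrm i\theta}\prod_{i\in I}u_i^L$. Each of its derivatives of order at most $N$ equals $\mathrm e^{\mathrm i\theta}\prod_{i\in I}u_i$ times a polynomial in $u$ and the derivatives of $U$. Hence this function lies in $\mathcal B^N$.

By flatness, the left side of (5) equals $A$ for all choices of the $b_i$. Take them so large that every $n_i\ge L$. Multiplying (5) by $\mathrm e^{\mathrm i\theta}$ gives a presentation (4) with the same set $\mathcal E$. ∎

Call $h=\sum_{j=1}^J\mathrm e^{\mathrm i\phi_j}A_j$ a *normal sum* if:

- the $A_j$ belong to $\mathcal A$ and the $\phi_j$ are real;
- for $j\ne j'$, the difference $\phi_j-\phi_{j'}$ is a pole, of order $m_{jj'}$;
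- the vectors $m_{jj'}$ are totally ordered for the componentwise order.

This condition on the phases is modelled on the "goodness" condition of Sabbah and Mochizuki for irregular connections.

Fix $i$. Write $j\sim_ij'$ if $j=j'$ or $(m_{jj'})_i=0$. This is an equivalence relation, since it says that $\phi_j-\phi_{j'}$ is bounded on $i$-lines. Choose a representative $j(\mathfrak c)$ in each class $\mathfrak c$. Then
$$h=\sum_{\mathfrak c}\mathrm e^{\mathrm i\phi_{j(\mathfrak c)}}A_{\mathfrak c},\qquad A_{\mathfrak c}=\sum_{j\in\mathfrak c}\mathrm e^{\mathrm i(\phi_j-\phi_{j(\mathfrak c)})}A_j. \tag{6}$$
On every $i$-line, this presentation satisfies the hypotheses of Lemma 9.

**Theorem 11.** *Let $h$ be a normal sum and $a\in\mathbb R^k$. Suppose that for every $i$ and on every $i$-line, $h=O(u_i^{a_i})$ as $u_i\to0$, with a constant that may depend arbitrarily on the line. Then there is a subanalytic function $M$ such that*
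$$|h(z,u)|\le M(x)\,u^a\qquad\text{on }Z\times(0,1)^k .$$

*Proof.* Put $\Pi_i=\Pi_i^{a_i}$ and $R=\prod_{i=1}^k(1-\Pi_i)$. By (5), $RA$ satisfies a bound of the required form for every $A\in\mathcal A$.

We use induction on $J$. If $J=1$, Lemma 9 gives $\Pi_iA_1=0$ for all $i$. Hence $A_1=RA_1$ and we are done.

Let $J\ge2$. Number the phases so that $m_{12}$ is the least of the $m_{jj'}$, and put $I=\{i:(m_{12})_i>0\}$. Then
$$(m_{jj'})_{i'}>0\qquad\text{for all }j\ne j'\text{ and all }i'\in I. \tag{7}$$

*Claim. For every $i$ and every $i'\in I$, the function $\Pi_iA_1$ is flat in $u_{i'}$.*

If $i\in I$, all classes of $\sim_i$ are singletons by (7). Lemma 9 then gives $\Pi_iA_1=0$.

Suppose $i\notin I$. Let $\mathfrak c$ be the $\sim_i$-class of $1$, with $1$ as its representative. For $j\in\mathfrak c$, the difference $\phi_j-\phi_1$ extends smoothly to $u_i=0$. Let $\theta_j$ be its value there, so that $\theta_1=0$. The Taylor expansion in $u_i$ has the form
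$$\mathrm e^{\mathrm i(\phi_j-\phi_1)}\sim\mathrm e^{\mathrm i\theta_j}\sum_{r\ge0}u_i^rQ_{jr}.$$
Each $Q_{jr}$ is a polynomial in the $u_i$-derivatives of $\phi_j-\phi_1$ at $u_i=0$, so it belongs to $\mathcal A$.

Let $(\alpha,\beta)$ be $a_i$-bad. By Lemma 9, its coefficient in $A_{\mathfrak c}$ vanishes on every $i$-line. That is,
$$[A_1]^i_{\alpha\beta}+\sum_{j\in\mathfrak c\setminus\{1\}}\mathrm e^{\mathrm i\theta_j}C_j=0,\qquad C_j=\sum_rQ_{jr}\,[A_j]^i_{\alpha-r,\beta}. \tag{8}$$
The sum defining $C_j$ is finite, so $C_j\in\mathcal A$.

Now restrict (8) to an $i'$-line. For distinct $j,j'\in\mathfrak c$, the difference $\theta_j-\theta_{j'}$ is the pole $\phi_j-\phi_{j'}$ evaluated at $u_i=0$. By (7), it has the form required in Lemma 9. Since the sum (8) is zero, that lemma shows that the whole expansion of $[A_1]^i_{\alpha\beta}$ in $u_{i'}$ vanishes. This proves the claim.

Put $A'=A_1-RA_1$. By telescoping,
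$$A'=\sum_{i=1}^k(1-\Pi_1)\cdots(1-\Pi_{i-1})\,\Pi_iA_1 .$$
By the claim, $A'$ is flat in $u_{i'}$ for all $i'\in I$. Lemma 10 gives $\mathrm e^{\mathrm i(\phi_1-\phi_2)}A'\in\mathcal A$. Therefore
$$h-\mathrm e^{\mathrm i\phi_1}RA_1=\mathrm e^{\mathrm i\phi_2}\big(A_2+\mathrm e^{\mathrm i(\phi_1-\phi_2)}A'\big)+\sum_{j\ge3}\mathrm e^{\mathrm i\phi_j}A_j$$
is a normal sum with $J-1$ phases. It satisfies the hypothesis on lines, because $h$ and $RA_1$ do. The induction hypothesis and the bound on $RA_1$ complete the proof. ∎

## 7. Proof of Theorem 1

### Step 1. Normal form on charts

Write $f$ as in (2), with one map $\psi$ for all the smooth amplitudes. Partition $X\times\mathbb R^n$ so that the functions $1$ and $|\phi_j-\phi_{j'}|$ are totally ordered on each piece. On each piece, apply (F3) to the $g_\ell$, the components of $\psi$, and the differences $\phi_j-\phi_{j'}$. Fix a chart $T$ with domain $B$, put $h=f\circ T$, and omit $T$ from the notation for the other functions.

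Call $G\in\mathcal D(B)$ *regular* if, for generic $s$:

- each $G(s,x,\cdot)$ extends smoothly to a neighbourhood of $\overline{B_x}$;
- each derivative of $G$ in $(v,u)$ is bounded on $B_x$ by a subanalytic function of $x$, which may depend on $s$.

Regular functions form an algebra. For a subanalytic function, the first condition implies the second, because the suprema of its derivatives over $B_x$ are finite and subanalytic in $x$.

So the factors $U$ in (F3) are regular, as is $1/U$ when $U$ never vanishes. By the chain rule, $U^\lambda$ and $\log U$ are regular when $U>0$. A bounded function $u^rU$ has $r\ge0$ or is zero, so it is regular. Thus $\psi$ is regular, and by the chain rule so are the $\Phi_j$.

If $|\phi_j-\phi_{j'}|\le1$ on the chart, this difference is regular, and we put $m_{jj'}=0$. Otherwise its modulus is at least $1$. It then equals $u^{-m_{jj'}}U$ with $m_{jj'}\in\mathbb N^k$ and $U$ nowhere zero. The $m_{jj'}$ are totally ordered, because the moduli of the differences are.

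The relation $m_{jj'}=0$ says that the difference is bounded on each $B_x$, so it is an equivalence relation. When it holds, $\mathrm e^{\mathrm i(\phi_j-\phi_{j'})}$ is regular. Keep one phase from each equivalence class. We obtain
$$h=\sum_j\mathrm e^{\mathrm i\phi_j}A_j,\qquad m_{jj'}\ne0\ \text{ for }j\ne j'. \tag{9}$$
Each $A_j$ is a finite sum of terms $u^{\alpha(s)}(\log u)^\beta G$, with $G$ regular and $\alpha$ a $k$-tuple of exponents.

Consequently, for generic $s$ and **any** nonempty subset $X_0\subset X_B$, the sum (9) is normal over
$$Z=\{(x,v):x\in X_0,\ v\in V_x\}.$$

### Step 2. Coefficients along the faces

Fix $i\le k$. Write $B=W^i\times(0,1)$, with $t=u_i$ as the last coordinate and $(x,w)$ as coordinates on $W^i$. Let $E_i$ be the set of exponents $\alpha_i+r$, where $\alpha$ appears in (9) and $r\in\mathbb N$.

Since $\Sigma$ has bounded width, two finiteness statements hold.

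- For each $K$, only finitely many $\alpha\in E_i$ satisfy $\Re\alpha(s)\le K$ for some $s\in\Sigma$.
- There are only finitely many $s\in\Sigma$ at which two distinct elements of $E_i$ agree. Indeed, a nonconstant exponent takes integer values at only finitely many points of $\Sigma$.

We exclude these finitely many values of $s$.

Group (9) as in (6). Each $A_{\mathfrak c}$ is a finite sum of terms $t^{\alpha_i(s)}(\log t)^{\beta_i}G$, where $G\in\mathcal D(B)$ is smooth in $(w,t)\in W^i_x\times[0,1]$. For $\alpha\in E_i$, let
$$C_{i\mathfrak c\alpha\beta}(s,x,w)$$
be the coefficient of $t^{\alpha(s)}(\log t)^\beta$ in $A_{\mathfrak c}$. Only finitely many $\beta$ are needed. Each coefficient is a finite sum of Taylor coefficients of the functions $G$. So it is continuous in $w$, and it belongs to $\mathcal D(W^i)$ by Lemma 7.

### Step 3. The criterion on one chart

Charts with $k+l<n$ have null fibres, so assume $k+l=n$. The Jacobian is $U\prod_iu_i^{\kappa_i-1}$, where $\kappa_i\in\mathbb Z$ and $U$ is regular and nowhere zero on each $\overline{B_x}$.

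Fix a generic $s$ and $p\in[p_0,\infty]$. Call $C_{i\mathfrak c\alpha\beta}$ an *obstruction* if

- $p<\infty$ and $\Re\alpha(s)+\kappa_i/p\le0$, or
- $p=\infty$ and $(\alpha(s),\beta)$ is $0$-bad.

Lemma 9 gives the following statement.

> $(\ast)$ The restriction of $h$ to the $i$-line at $(x,w)$ is in $L^p(t^{\kappa_i-1}dt)$ if and only if all obstructions with index $i$ vanish at $(s,x,w)$.

Let $X_0$ be the set of $x\in X_B$ for which all obstructions vanish identically in $w$. We show that for $x\in X_B$,
$$f(s,x,\cdot)\in L^p\big(T(B)_x\big)\iff x\in X_0, \tag{10}$$
and that the norm has a subanalytic bound on $X_0$.

Suppose that the left side holds. Then, for each $i$, the restriction of $h$ to almost every $i$-line over $x$ is in $L^p(t^{\kappa_i-1}dt)$, by Fubini's theorem. By $(\ast)$, the obstructions vanish for almost every $w$. They are continuous on the open set $W_x^i$, so they vanish identically.

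Conversely, suppose that $X_0$ is nonempty. If $p=\infty$, put $a=0$. If $p<\infty$, choose $a_i>-\kappa_i/p$ so that no $\Re\alpha(s)$ with $\alpha\in E_i$ lies in $(-\kappa_i/p,\,a_i]$. This is possible by Step 2. In both cases, $h=O(u_i^{a_i})$ on every $i$-line over $X_0$. Theorem 11 gives
$$|h|\le M(x)\,u^a\qquad(x\in X_0).$$
This settles the case $p=\infty$. For $p<\infty$, using $V_x\subset(0,1)^l$, we get
$$\int_{T(B)_x}|f|^p\,dy\le M(x)^p\,\sup_{B_x}|U|\,\prod_i\frac1{pa_i+\kappa_i}.$$
This proves (10). Real powers of a positive subanalytic function are bounded by subanalytic functions, so summing over the charts proves (d).

### Step 4. Finitely many equations

Any obstruction with $p\ge p_0$ satisfies $\Re\alpha(s)\le|\kappa_i|/p_0$. By Step 2, only finitely many coefficients are obstructions for some $s\in\Sigma$ and some $p\ge p_0$.

Apply Lemma 8 to each of them, on each chart with $k+l=n$. Let the $g_\nu$ be the resulting functions $C_{i\mathfrak c\alpha\beta}(s,\sigma_\mu(x))$, extended by zero to $X$. Attach to each the data $(\alpha_\nu,\beta_\nu,\kappa_\nu)=(\alpha,\beta,\kappa_i)$. We have excluded only finitely many closed discrete sets of values of $s$; let $P$ be their union. Then (10) gives (a) and (b).

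For (c), let $\gamma_\mu(x,\cdot)$ be the image under $T$ of the $i$-line at $\sigma_\mu(x)$, and put $\kappa'_\mu=\kappa_i$. If $f(s,x,\cdot)\in L^p$, then (10) and $(\ast)$ give the stated condition on every arc. Conversely, suppose that condition holds on every arc. By $(\ast)$, each obstruction vanishes on its sections. It then vanishes identically by Lemma 8, and (10) applies.

Finally, the bound from Theorem 11 is pointwise, and the argument for $p=\infty$ does not use the Jacobian. Running it on all charts, including those with $k+l<n$, gives the statements about the supremum. ∎

## 8. Proofs of the consequences

**Proof of Corollary 2.** Apply Theorem 1 with $p_0\le p$. The $L^p$-locus and the locus of boundedness are common zero sets of finitely many functions $g_\nu\in\mathcal D(X)$. By Lemma 8, so is the locus of identical vanishing. Such a set is the zero set of $\sum g_\nu\overline{g_\nu}\in\mathcal D(X)$.

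Conversely, for $g\in\mathcal D(X)$ and $f(x,y)=g(x)y_1$, each of the three loci equals $\{g=0\}$. ∎

**Proof of Corollary 3.** By Theorem 1(a),
$$I_x\cap[p_0,\infty)=\{p\ge p_0:\ \Re\alpha_\nu+\kappa_\nu/p>0\text{ for all }\nu\text{ with }g_\nu(x)\ne0\}.$$
This is a relatively open interval, and there are finitely many possibilities for it. Since $p_0$ is arbitrary, $I_x$ is an open interval.

For the last assertion, put $f(x,y)=0$ for $y\le2$, and
$$f(x,y)=\int_0^1\frac{\mathrm e^{2\pi\mathrm ixt}}{1-y^{-1}\mathrm e^{-2\pi\mathrm it}}\,dt\qquad(y>2).$$
The denominator is subanalytic and nonzero on this domain, so $f\in\mathcal C^{\exp}(\mathbb R^2)$ by (F1). For an integer $k\ge1$, the geometric series gives $f(k,y)=y^{-k}$ for $y>2$. Hence $I_k=(1/k,\infty)$. ∎

**Proof of Theorem 4.** Let $X_0$ be the set of $x$ with $f(x,\cdot)\in L^1$. By (F1), the integral agrees on $X_0\times\mathbb R^q$ with some $H\in\mathcal D(X\times\mathbb R^q)$.

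For $x\in X_0$, the function $H(x,\cdot)$ is bounded and tends to $0$ at infinity. Indeed, the main theorem of [CM3] is the present statement for integrable $f\in\mathcal C$. It shows that the integral tends to $0$ when the amplitude is the characteristic function of a bounded box. Linear combinations of these are dense in $L^1$.

Apply Step 1 of §7 to $H$, adding $1+|\xi|$ to the functions being rectilinearized, and use all the charts. On a chart, $1+|\xi|=u^{-m}U$ with $m\in\mathbb N^k$ and $U>0$ regular. Choose $\epsilon\in(0,1)$ such that, for every chart and every $i$, no $\alpha\in E_i$ has real part in $(0,\epsilon m_i]$.

Consider an $i$-line over $X_0$. If $m_i=0$, then $H\circ T=O(1)$ on it. If $m_i>0$, then $|\xi|\to\infty$ along the line, so $H\circ T\to0$. By Lemma 9, all pairs that occur have $\Re\alpha>0$, and hence $\Re\alpha>\epsilon m_i$. In both cases, $H\circ T=O(u_i^{\epsilon m_i})$.

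Theorem 11 now gives, for $x\in X_0$,
$$|H\circ T|\le M(x)\,u^{\epsilon m}\le M(x)\big(1+\sup_{B_x}U\big)(1+|\xi|)^{-\epsilon}.$$
Taking the maximum over the finitely many charts completes the proof. ∎
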